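\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Db}{\mathsf D_b}
\newcommand{\Cb}{\mathsf C_b}
\DeclareMathOperator{\dv}{div}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\title{A short proof of the Briane--Herv\'e criterion\\ for homogenization of transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Briane and Herv\'e proved that three properties of a periodic divergence-free field $b$ are equivalent: almost all orbits have the same asymptotic velocity; all absolutely continuous invariant probability measures give $b$ the same mean; and the transport equation with velocity $b(x/\e)$ homogenizes to one with constant velocity. We give a short proof without two-scale convergence or a cell equation. Both directions of the homogenization criterion follow from one elementary limit, the mean-square distance between the rescaled flow and a translation.
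\end{abstract}

\section{The theorem}

Let $Y=\R^d/\Z^d$, and let $b\in C^1(\R^d;\R^d)$ be $\Z^d$-periodic. Its flow $X_t$ is defined by $\partial_tX_t=b(X_t)$ and $X_0(y)=y$. Since $X_t(y)-y$ is periodic, the flow also acts on $Y$. Put
\[
\Db=\Big\{\int_Y b\,d\mu:\ \mu\text{ is an absolutely continuous invariant probability measure on }Y\Big\}.
\]
Unless another measure is named, ``a.e.'' refers to Lebesgue measure.

Fix $T>0$ and $\zeta\in\R^d$, and let $Q=(0,T)\times\R^d$. When $\dv b=0$, consider the weak solutions in $L^\infty(0,T;L^2(\R^d))$ of
\begin{align}
\partial_tu_\e-b(x/\e)\cdot\nabla u_\e&=f_\e, & u_\e(0)&=g_\e,\label{Pe}\\
\partial_tu-\zeta\cdot\nabla u&=f, & u(0)&=g.\label{P}
\end{align}
Limits as $\e\to0$ are taken along arbitrary sequences. The \emph{admissible data} of \cite{BH} are
\[
g_\e(x)=G(x,x/\e),\quad f_\e(t,x)=F(t,x,x/\e),\qquad g=\int_YG\,dy,\quad f=\int_YF\,dy,
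\]
where $G\in C_c(\R^d;L^2(Y))$ and $F\in C_c([0,T]\times\R^d;L^\infty(Y))$ are admissible test functions for two-scale convergence \cite{All}. They include the smooth compactly supported functions independent of $y$. The only other property we need is the standard one that they converge weakly to their means (see Section~\ref{s:data}):
\begin{equation}\label{W}
g_\e\rightharpoonup g\ \text{ in }L^2(\R^d),\qquad f_\e\rightharpoonup f\ \text{ in }L^2(Q).
\end{equation}

The three conditions are:
\begin{itemize}
\item[(A)] $X_t(y)/t\to\zeta$ as $t\to+\infty$, for a.e.\ $y$.
\item[(D)] $\Db=\{\zeta\}$.
\item[(H)] For all admissible data, $u_\e\to u$ weakly-$*$ in $L^\infty(0,T;L^2(\R^d))$.
\end{itemize}

\begin{theorem}[{Briane--Herv\'e \cite[Theorems 2.1 and 3.2]{BH}}]\leavevmode
\begin{enumerate}
\item If $\dv(\sigma b)=0$ for some a.e.\ positive $\sigma\in L^1(Y)$ with $\int_Y\sigma=1$, then {\rm(A)} and {\rm(D)} are equivalent.
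\item If $\dv b=0$, then {\rm(A)}, {\rm(D)} and {\rm(H)} are equivalent, and they imply $\zeta=\int_Yb\,dy$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Brenier \cite{Bre} and Hou and Xin \cite{HX} proved homogenization for ergodic divergence-free flows. For non-oscillating initial data, Peirone \cite{Pei} studied the problem through the long-time behaviour of the flow, and \cite{Bri,BH0} derived homogenization from conditions under which $X_t(y)/t\to\zeta$ for every $y$. The equivalence above is due to \cite{BH}, and we know of no other proof of it. The recent representation formulas of Briane and Casado-D\'iaz \cite{BC} also use two-scale convergence, under an additional hypothesis on $b$.

The proof of (D)$\Rightarrow$(H) in \cite{BH} starts from an energy estimate and extracts a two-scale limit. It derives a cell equation with oscillating test functions, identifies invariant densities with invariant functions, and applies (D) to the positive and negative parts of the limit. The converse constructs exact solutions with oscillating sources from bounded invariant densities, and then removes boundedness by truncation.

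\paragraph{What is new.}
Our contribution is a proof in which the single limit \eqref{key} replaces both of these arguments. It uses Birkhoff's theorem, as \cite{BH} does, and otherwise only changes of variables, dominated convergence and elementary Hilbert space facts. It also gives more than the theorem states:
\begin{itemize}
\item (A) implies $u_\e(t)\rightharpoonup u(t)$ for \emph{every} $t\in[0,T]$ and \emph{all} data satisfying \eqref{W}. The data need no periodic structure or compact support.
\item To deduce (A), it suffices to know (H) for $d$ smooth non-oscillating initial data, with no source.
\end{itemize}

The ingredients have precedents. Dalibard \cite[Section 3.2]{Dal} applies the ergodic theorem to the rescaled characteristics of a kinetic equation. Duality, and the use of conserved norms to pass from weak to strong convergence, are familiar from DiPerna and Lions \cite{DL}. Step~1 below is a shortened form of the argument in \cite{BH}: conditioning on an invariant set makes their lemma on invariant densities unnecessary.

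Section~\ref{s:proof} contains the proof. Section~\ref{s:hyp} discusses the hypotheses, and Section~\ref{s:seven} recovers the table of seven conditions in \cite{BH}.

\section{Proof}\label{s:proof}

\subsection*{Step 1. (A)$\Leftrightarrow$(D)}

The measure $\mu_0=\sigma\,dy$ is invariant, because for $\varphi\in C^1(Y)$,
\[
\frac d{dt}\int_Y\varphi\circ X_t\,d\mu_0=\int_Y\sigma b\cdot\nabla(\varphi\circ X_t)\,dy=0.
\]
Define, coordinate by coordinate,
\[
\rho(y)=\limsup_{t\to+\infty}\frac{X_t(y)-y}{t}=\limsup_{t\to+\infty}\frac1t\int_0^tb(X_s(y))\,ds.
\]
This is a bounded Borel function on $Y$, constant on every orbit. Birkhoff's theorem \cite[Chapter 1]{CFS} says that the time averages of an integrable function converge almost everywhere with respect to an invariant probability measure. Since $\sigma>0$ a.e., the upper limit is therefore a limit a.e. For every absolutely continuous invariant probability $\mu$, invariance and dominated convergence give
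\begin{equation}\label{mean}
\int_Yb\,d\mu=\lim_{t\to+\infty}\int_Y\frac1t\int_0^tb(X_s(y))\,ds\,d\mu(y)=\int_Y\rho\,d\mu.
\end{equation}

Condition (A) says that $\rho=\zeta$ a.e., so it implies (D). If (A) fails, one of the invariant sets $\{\rho_i>\zeta_i\}$, $\{\rho_i<\zeta_i\}$ has positive measure. The normalized restriction $\mu$ of $\mu_0$ to that set is invariant and absolutely continuous. By \eqref{mean}, $\int b_i\,d\mu\ne\zeta_i$, so (D) fails. This proves part~1.

From now on $\dv b=0$, and we take $\sigma=1$. Then $\int_Yb\,dy\in\Db$, which identifies $\zeta$ under (D). It remains to prove (A)$\Leftrightarrow$(H).

\subsection*{Step 2. The distance from the flow to a translation}

The flow of $b(x/\e)$ is $\Phi^\e_t(x)=\e X_{t/\e}(x/\e)$, and it preserves volume. The $C^1$ change of variables $x=\Phi^\e_{-t}(z)$ in the weak formulation turns $\partial_t-b(x/\e)\cdot\nabla$ into $\partial_t$. So the unique weak solution of \eqref{Pe} is given by the usual formula
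\begin{equation}\label{char}
u_\e(t,x)=g_\e(\Phi^\e_t(x))+\int_0^tf_\e(s,\Phi^\e_{t-s}(x))\,ds.
\end{equation}
The same formula with the data $g,f$ and the flow $x+t\zeta$ gives $u$. The difference of the two flows is
\[
R_\e(t,x)=\Phi^\e_t(x)-x-t\zeta,\qquad |R_\e(t,x)|\le L|t|,\quad\text{where }L=\|b\|_\infty+|\zeta|.
\]
We claim that for every cube $K\subset\R^d$ and every $t\in\R$,
\begin{equation}\label{key}
\boxed{\ \lim_{\e\to0}\int_K|R_\e(t,x)|^2\,dx=|K|\,t^2\int_Y|\rho-\zeta|^2\,dy.\ }
\end{equation}

Indeed, $|R_\e(t,\cdot)|^2$ is $\e\Z^d$-periodic, with mean
\[
m_\e(t)=\int_Y\big|\e\big(X_{t/\e}(y)-y\big)-t\zeta\big|^2\,dy.
\]
The period cells meeting $\partial K$ have total volume $O(\e)$, so the integral over $K$ equals $|K|\,m_\e(t)+O(\e)$. For $t\ge0$ we have $\e(X_{t/\e}(y)-y)\to t\rho(y)$ a.e., and dominated convergence gives \eqref{key}. The measure-preserving substitution $y=X_{-t/\e}(z)$ shows that $m_\e(t)=m_\e(-t)$, which covers $t<0$.

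\subsection*{Step 3. (A)$\Rightarrow$(H)}

Assume (A) and \eqref{W}. Fix $\varphi\in C_c^\infty(\R^d)$ and a cube $K$ containing all points within distance $LT$ of its support. For $|r|\le T$, \eqref{key} gives
\[
\|\varphi\circ\Phi^\e_r-\varphi(\cdot+r\zeta)\|_{L^2(\R^d)}\le\|\nabla\varphi\|_\infty\,\|R_\e(r,\cdot)\|_{L^2(K)}\longrightarrow0.
\]
By dominated convergence, this convergence also holds in $L^2((-T,T)\times\R^d)$. Fix $t\in[0,T]$. Multiplying \eqref{char} by $\varphi$ and changing variables, we get
\[
\int_{\R^d}u_\e(t)\,\varphi\,dx=\int_{\R^d}g_\e\,(\varphi\circ\Phi^\e_{-t})\,dx+\int_0^t\!\int_{\R^d}f_\e(s)\,(\varphi\circ\Phi^\e_{s-t})\,dx\,ds.
\]
Each term on the right pairs a weakly convergent sequence with a strongly convergent one. The limit is therefore
\[
\int_{\R^d}g(x)\,\varphi(x-t\zeta)\,dx+\int_0^t\!\int_{\R^d}f(s,x)\,\varphi(x+(s-t)\zeta)\,dx\,ds=\int_{\R^d}u(t)\,\varphi\,dx.
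\]
By \eqref{char} and \eqref{W}, $\|u_\e(t)\|_{L^2}\le\|g_\e\|_{L^2}+\sqrt T\,\|f_\e\|_{L^2(Q)}$ is bounded uniformly in $t$ and $\e$. Hence $u_\e(t)\rightharpoonup u(t)$ in $L^2(\R^d)$ for every $t$. Dominated convergence in $t$ gives (H).

\subsection*{Step 4. (H)$\Rightarrow$(A)}

Let $K=[0,1]^d$ and $1\le i\le d$. Choose $g\in C_c^\infty(\R^d)$ with $g(x)=x_i$ at all points within distance $LT$ of $K$. For the data $g_\e=g$ and $f_\e=0$, the solutions are
\[
u_\e(t,x)=g(\Phi^\e_t(x)),\qquad u(t,x)=g(x+t\zeta).
\]
They have the same norm in $L^2(Q)$, because both flows preserve volume. So the weak convergence given by (H) is strong in $L^2(Q)$. On $(0,T)\times K$, the difference $u_\e-u$ is the $i$th coordinate of $R_\e$. Summing over $i$, and using \eqref{key} and dominated convergence, we obtain
\[
0=\lim_{\e\to0}\int_0^T\!\int_K|R_\e|^2\,dx\,dt=\frac{T^3}3\int_Y|\rho-\zeta|^2\,dy.
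\]
Thus $\rho=\zeta$ a.e., which is (A). The theorem is proved.\qed

\section{Remarks on the hypotheses}\label{s:hyp}

\subsection{Admissible data}\label{s:data}

In \cite{BH}, admissibility is expressed by requiring that $g_\e$ and $f_\e$ be measurable and that their $L^2$ norms converge to those of $G$ and $F$. Property \eqref{W} is then used to pass to the limit in the data. Since $G(x,\cdot)$ is defined only a.e., $G(x,x/\e)$ depends on a choice of representative. Both there and here, representatives are understood to satisfy \eqref{W}. This loses no generality: for $b=0$ and $\zeta=0$, condition (H) itself implies \eqref{W}.

For representatives continuous in $x$, property \eqref{W} is automatic. If $G$ is bounded and $\varphi\in C_c(\R^d)$, then
\[
\int_{\R^d}G(x,x/\e)\varphi(x)\,dx=\int_{[0,1)^d}\e^d\sum_{k\in\Z^d}G(\e(k+y),y)\,\varphi(\e(k+y))\,dy\longrightarrow\int_{\R^d}g\varphi\,dx
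\]
by bounded convergence of Riemann sums. In general, truncation at height $M$ changes $G$ and $g_\e$ by $O(1/M)$ in $L^1$, uniformly in $\e$, because of the $L^2$ bounds. The same argument applies to $F$, with $t$ as a parameter.

\subsection{Positivity of the density}\label{s:pos}

Part~1 has exactly the hypothesis of \cite[Theorem 2.1]{BH}. The abstract and Theorem~4.1 of that preprint mention only $\Db\ne\emptyset$. This weaker assumption does not suffice.

Let $a$ be smooth and $1$-periodic, zero on $[0,\frac12]$ and positive on $(\frac12,1)$. In dimension two, take
\[
b(y)=a(y_2)\,(1,-\cos2\pi y_2).
\]
Every invariant probability $\mu$ satisfies
\[
0=\int_Yb\cdot\nabla(\sin2\pi y_2)\,d\mu=-2\pi\int_Ya(y_2)\cos^2(2\pi y_2)\,d\mu.
\]
If $\mu$ is absolutely continuous, it is thus carried by the strip $0\le y_2\le\frac12$, where $b=0$. Normalized area on this strip is invariant, so $\Db=\{0\}$. But every orbit in the strip $\frac12<y_2<1$ has $y_2\to\frac34$, and hence asymptotic velocity $(a(\frac34),0)\ne0$. So (A) fails for every $\zeta$.

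\section{Supplement: the seven conditions}\label{s:seven}

Theorem~4.1 of \cite{BH} compares (A), (D) and (H), each now read as ``for some $\zeta$'', with four more conditions:
\begin{itemize}
\item[(Rec)] $\nabla\Psi\,b$ is a constant vector $\xi$ for some $C^2$ diffeomorphism $\Psi$ of $Y$.
\item[(E)] For some $\zeta$, $X_t(y)/t\to\zeta$ for every $y$.
\item[(C)] The set $\Cb$ of means of $b$ over all invariant probability measures is a singleton.
\item[(Erg)] The flow is ergodic for an invariant probability measure with a.e.\ positive density.
\end{itemize}
We make positivity explicit, both in (Erg) and in the standing hypothesis. Section~\ref{s:pos} and the final paragraph below show that it cannot be omitted in either place.

\begin{corollary}
Under the hypothesis of part 1 of the theorem,
\[
{\rm(Rec)}\Rightarrow{\rm(E)}\Leftrightarrow{\rm(C)}\Rightarrow{\rm(A)}\Leftrightarrow{\rm(D)}\Leftarrow{\rm(Erg)},
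\]
and ${\rm(A)}\Leftrightarrow{\rm(H)}$ when $\dv b=0$. Apart from their consequences, no other implication between two of these conditions holds in general, even for nonzero smooth divergence-free fields with $d=2$.
\end{corollary}

\begin{proof}
Under (Rec), a lift of $\Psi$ is an invertible linear map $M$ plus a periodic map, and $\Psi(X_t(y))=\Psi(y)+t\xi$. This gives (E) with $\zeta=M^{-1}\xi$.

The measures $\frac1t\int_0^t\delta_{X_s(y)}\,ds$ have weak limit points on the compact torus as $t\to\infty$. These are invariant, since a time shift by $r$ changes the measures by $O(|r|/t)$ (the Krylov--Bogolyubov argument). So $\Cb$ is nonempty and contains every limit point of $X_t(y)/t$, which gives (C)$\Rightarrow$(E). Under (E), identity \eqref{mean} holds for every invariant probability, which gives (C). Clearly (E) implies (A). Under (Erg), the invariant function $\rho$ is a.e.\ constant, which is (A). The theorem supplies the other implications.

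By transitivity, three examples exclude all remaining implications.

\emph{(Rec) without (Erg).} Take $b=(1,0)$. All functions of $y_2$ are invariant.

\emph{(E) without (Rec).} Take $b=(\partial_2\psi,-\partial_1\psi)$, where $\psi$ is the periodic extension of a nonzero function in $C_c^\infty((0,1)^2)$. All orbits are bounded, so (E) holds. Since $b$ vanishes somewhere but not everywhere, (Rec) fails.

\emph{(Erg) without (E).} This example is modelled on Oxtoby's \cite{Oxt}. Let $\alpha$ be irrational, and let $a\ge0$ be smooth and $1$-periodic with mean $1$. Put
\[
b(y)=(a(y_2),\alpha a(y_1)),\qquad h(s)=\int_0^sa,\qquad I(y)=h(y_2)-\alpha h(y_1).
\]
Then $b=(\partial_2I,-\partial_1I)$. We show that normalized area on $U=\{b\ne0\}$ is ergodic.

The map $(y_1,y_2)\mapsto(h(y_1),h(y_2))$ is a proper surjection of $\R^2$ with connected fibres. Each level set of $I$ is the preimage of a line under this map, and is therefore connected. Each regular level is thus a single orbit, and almost every level is regular by Sard's theorem.

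Let $w$ be a bounded periodic Borel function that is constant on orbits. On regular levels $w=W\circ I$, where $W(c)=w(0,\min h^{-1}(c))$ is Borel. Since $I(y+k)=I(y)+k_2-\alpha k_1$ for $k\in\Z^2$, the function $W$ has periods $1$ and $\alpha$ a.e. By Fourier series it is a.e.\ constant. As $I$ is a submersion on $U$, the function $w$ is a.e.\ constant on $U$. This proves ergodicity.

Now take $a(s)=1-\cos2\pi s$. Then $U$ has full measure, so (Erg) holds, and (A) holds with $\zeta=\int_Yb=(1,\alpha)$. The origin is a fixed point, so (E) fails.
\end{proof}

If instead $a$ vanishes on an interval in the last example, the flow is still ergodic for an absolutely continuous invariant measure. But it fixes a square pointwise while $\int_Yb\ne0$, so (A) fails. This is why (Erg) requires a positive density.

\end{document}
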